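\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wS}{\widetilde S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rem}[theorem]{Remark}}
\newenvironment{pf}{\paragraph{Proof}}{\par\medskip}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}
\numberwithin{equation}{section}

\title{On the embeddability question for pre-shrinkable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pre-shrinkable surface is a simple normal crossing surface $S$ which satisfies the numerical conditions used by Jefferson, Katz, Kim and Vafa to classify five-dimensional superconformal field theories. Katz and Nam asked whether such a surface always embeds in a Calabi--Yau $3$-fold. We show that the answer is negative, even for rational components and double curves (Theorem~\ref{thm!example}). For a large class of surfaces with any number of components, including all those without triple points, we prove that $S$ embeds if and only if the line bundle $\Omega^3_S$ on its singular locus is trivial (Theorem~\ref{thm!main}). For an arbitrary pre-shrinkable surface we prove that embeddability is decided on a single infinitesimal neighbourhood (Theorem~\ref{thm!finite}).
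\end{abstract}

\section{Introduction}

Shrinkable surfaces were introduced in \cite{JKKV}, in the study of M-theory on noncompact Calabi--Yau $3$-folds. The classification of rank $2$ theories given there lists reducible surfaces $S$ which satisfy certain numerical conditions, and takes for granted that a Calabi--Yau $3$-fold containing $S$ exists. For a smooth surface the total space of $\omega_S$ is such a $3$-fold, but for a reducible surface this space is singular.

Katz and Nam \cite{KN}~Section~1 called the surfaces satisfying the numerical conditions pre-shrinkable, and posed the existence of the $3$-fold as the \emph{embeddability question}. As reported there, Nam \cite{N} answered it positively for $62$ of the $64$ classes of rank $2$ in \cite{JKKV}, and for the surfaces with $\omega_S^{-1}$ ample. We know of no earlier result for arbitrary rank.

Section~\ref{sec!numerical} is numerical. The definition provides a class which is nef on all components of $S$ and big on one of them. Proposition~\ref{prop!big} produces from it a class which is big on every component.

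Section~\ref{sec!infinitesimal} builds infinitesimal neighbourhoods of $S$ together with a volume form, one component at a time. The first obstruction is the line bundle $\Omega^3_S$ on the singular locus, whose triviality is the analogue of Friedman's $d$-semistability \cite{Fr}. The later obstructions are controlled by Bogomolov--Sommese vanishing.

Section~\ref{sec!embedding} passes from these neighbourhoods to a complex manifold. The normal bundle of $S$ need not be negative. We therefore cut $S$ by a pencil of curves, along which it is negative, and prove a version with parameters of Grauert's theorem on neighbourhoods of exceptional curves \cite{Gr}, by Moser's method \cite{Mo}. The outcome is Theorems~\ref{thm!main} and~\ref{thm!finite}.

Section~\ref{sec!applications} answers the question. Every pre-shrinkable surface with rational double curves and no triple points embeds (Corollary~\ref{cor!rational}). This covers the rank $2$ setting of \cite{JKKV} without any case analysis. On the other hand, some pre-shrinkable unions of four rational surfaces do not embed (Theorem~\ref{thm!example}).

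We do not prove that the triviality of $\Omega^3_S$ suffices for every pre-shrinkable surface. Outside the hypotheses of Theorem~\ref{thm!main}, the criterion of Theorem~\ref{thm!finite} involves finitely many further obstructions, and we leave open whether they can occur.

\section{Notation} \label{sec!notation}

We work over $\C$. Throughout, $S$ is a connected projective surface with simple normal crossings. Thus its components $S_1,\dots,S_r$ are smooth, and locally $S$ is given in $\C^3$ by $x=0$, $xy=0$ or $xyz=0$. The number $r$ is the rank. We denote by $D$ the reduced singular locus, and set
\[
  C_{ij}=S_i\cap S_j, \qquad D_i=\sum_{j\neq i}C_{ij}.
\]
A \emph{cycle} is a formal real combination $Z=\sum n_jS_j$. Cycles are ordered coefficientwise, and $S$ also denotes the cycle $\sum S_j$. We define a divisor class on $S_i$ by
\begin{equation} \label{eq!restriction}
  Z|_i=n_iK_{S_i}+\sum_{j\neq i}n_jC_{ij}.
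\end{equation}

Following \cite{KN}, we call $S$ \emph{pre-shrinkable} if the next two conditions hold.
\begin{enumerate}
\item[(1)] Every irreducible component $C$ of every $C_{ij}$ satisfies
\begin{equation} \label{eq!CY}
   (C^2)_{S_i}+(C^2)_{S_j}=2g(C)-2.
\end{equation}
\item[(2)] There is a cycle $J=\sum a_iS_i$, with positive integer coefficients, such that $-J|_i$ is nef for all $i$ and $(J|_i)^2>0$ for some $i$.
\end{enumerate}
From now on $S$ is pre-shrinkable, $J$ is such a cycle, and $H$ is an ample class on $S$. A \emph{Calabi--Yau $3$-fold} is a complex manifold of dimension $3$, not necessarily compact, with trivial canonical bundle. We call $S$ \emph{shrinkable} if it is a closed subspace of a Calabi--Yau $3$-fold. In that case (\ref{eq!restriction}) is the restriction of $Z$ to $S_i$, by adjunction.

\begin{rem} \label{rem!omega3}
If an open subset of $S$ is a divisor in a smooth $3$-fold $V$, its Jacobian ideal is the ideal of $D$. Hence on that subset
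\[
   \Omega^3_S=\wedge^3\Omega^1_S=\omega_V\otimes\Oh_D .
\]
So $\Omega^3_S$ is a line bundle on $D$, and it is trivial when $S$ is shrinkable. Its restriction to $C\subset C_{ij}$ is $\omega_C\otimes N_{C/S_i}^{-1}\otimes N_{C/S_j}^{-1}$, which has degree zero by (\ref{eq!CY}). In particular, $\Omega^3_S$ is trivial whenever $H^1(\Oh_D)=0$.
\end{rem}

A \emph{ruling} of a surface is a morphism to a curve with general fibre $\PP^1$. We will use the following two hypotheses.
\begin{enumerate}
\item[(A)] For each ordered pair $(i,j)$ such that $C_{ij}$ contains a triple point of $S$, either $a_j<2a_i$, or $C_{ij}$ meets the general fibre of some ruling of $S_i$.
\item[(B)] For each $i$ the class $-(K_{S_i}+D_i)$ is pseudoeffective.
\end{enumerate}
Hypothesis (A) holds if $S$ has no triple points, if $J=S$, or if $S$ consists of ruled surfaces glued along multisections. Hypothesis (B) holds if each $D_i$ is part of an effective anticanonical divisor.

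Manifolds containing a part of $S$ are regarded as germs along that part, and we shrink them without comment. In particular, we glue germs by the usual shrinking argument, cf.~\cite{WB}.

\section{Admissible cycles} \label{sec!numerical}

We call a cycle $A=\sum\alpha_iS_i$ \emph{admissible} if the $\alpha_i$ are positive integers and $-A|_i$ is big for every $i$. The following proposition will be proved in Subsection~\ref{sub!pfbig}.

\begin{prop} \label{prop!big}
There exists an admissible cycle.
\end{prop}

\subsection{Generalities}

Let $M=(M_i)$ be a family of real divisor classes on the surfaces $S_i$, with $M_i\cdot C_{ij}=M_j\cdot C_{ij}$ for $i\neq j$. The restrictions of $H$ form such a family. So do the classes $Z|_i$ for any cycle $Z$, because (\ref{eq!CY}) says that $K_{S_i}\cdot C=(C^2)_{S_j}$. For cycles $B=\sum b_iS_i$ and $B'$ we set
\[
   q_M(B,B')=\sum_i b_i\,(M_i\cdot B'|_i).
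\]
This bilinear form is symmetric. Writing $\beta_i=b_i/a_i$, and expanding as in the proof of Zariski's lemma, we get
\begin{equation} \label{eq!zariski}
  q_M(B,B)=\sum_i a_i\beta_i^2\,(M_i\cdot J|_i)
     -\sum_{i<j}a_ia_j\,(M_i\cdot C_{ij})(\beta_i-\beta_j)^2 .
\end{equation}

\begin{lemma} \label{lem!forms}
a) The form $q_H$ is negative definite.

b) If $B\neq0$ and $H\cdot B|_i\leq 0$ for all $i$, then all $b_i$ are positive.

c) If all $b_i$ are positive, then $\sum a_i(B|_i)^2>0$.
\end{lemma}

\begin{pf}
We have $H\cdot J|_i\leq0$, with strict inequality for some $i$. Since $S$ is connected, a) follows from (\ref{eq!zariski}).

For b), write $B=B^+-B^-$ with $B^\pm\geq 0$ having no common component. Then
\[
  q_H(B^-,B^-)=q_H(B^-,B^+)-q_H(B^-,B)\geq0,
\]
so $B^-=0$. If some coefficient vanished, there would be adjacent components with $b_i=0$ and $b_j>0$, and this gives $H\cdot B|_i>0$.

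For c), the symmetry of $q_B$ gives
\[
  \sum a_i(B|_i)^2=q_B(J,B)=q_B(B,J)=q_J(B,B).
\]
For $M=J$ every term on the right of (\ref{eq!zariski}) contributes nonnegatively, and one term of the first sum is positive. \QED
\end{pf}

\subsection{Proof of Proposition~\ref{prop!big}} \label{sub!pfbig}

Let $P_i\subset N^1(S_i)_\R$ be the set of classes $u$ with $u^2>0$ and $H\cdot u>0$. It consists of big classes. By the Hodge index theorem it is an open convex cone with self-dual closure.

Suppose that the linear space of all families $(-B|_i)$ does not meet $\prod P_i$. A separating hyperplane gives classes $\gamma_i\in\overline{P_i}$, not all zero, such that
\begin{equation} \label{eq!separate}
   \sum_i\gamma_i\cdot B|_i=0 \quad\text{for every cycle } B.
\end{equation}
By Lemma~\ref{lem!forms}~a) there is a cycle $B$ with $H\cdot B|_i=-(H\cdot\gamma_i)/a_i$ for all $i$. These numbers are nonpositive and not all zero, so all $b_i$ are positive. The class $\gamma_i/a_i+B|_i$ is orthogonal to $H$. The Hodge index theorem and (\ref{eq!separate}) now give
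\[
  0\geq\sum_i a_i\Bigl(\frac{\gamma_i}{a_i}+B|_i\Bigr)^2
   =\sum_i\frac{\gamma_i^2}{a_i}+\sum_i a_i(B|_i)^2,
\]
which contradicts Lemma~\ref{lem!forms}~c).

Hence some cycle $A$ has $-A|_i\in P_i$ for all $i$. By openness we may take it integral. Its coefficients are positive by Lemma~\ref{lem!forms}~b), so it is admissible.

\subsection{The basic sequence}

Fix an admissible cycle $A=\sum\alpha_iS_i$. List the pairs $(j,w)$, with $1\leq j\leq r$ and $w$ a positive integer, in nondecreasing order of $w/\alpha_j$. Starting from $0$, and adding $S_j$ when $(j,w)$ is reached, we get an increasing sequence of integral cycles, which we call the \emph{basic sequence}. It passes through $mA$ for every integer $m\geq0$.

\begin{lemma} \label{lem!basic}
Let $W=\sum w_iS_i$ and $W+S_j$ be consecutive terms of the basic sequence. Then $-(W+S_j)|_j$ is big. Moreover, if $w_i=0$, then $\alpha_j/\alpha_i\geq w_j+1$.
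\end{lemma}

\begin{pf}
Set $c=(w_j+1)/\alpha_j$. By the ordering, $w_i\leq c\alpha_i\leq w_i+1$ for all $i$. This gives the second claim. The first follows from
\[
  -(W+S_j)|_j=-cA|_j+\sum_{i\neq j}(c\alpha_i-w_i)C_{ij}. \QED
\]
\end{pf}

\section{Infinitesimal neighbourhoods} \label{sec!infinitesimal}

In this section we assume that $\Omega^3_S\cong\Oh_D$, and we fix a generator $\theta$.

\subsection{Charts and atlases}

A \emph{chart} on an open set $U\subset S$ is a germ along $U$ of a smooth $3$-fold $V$ containing $U$, together with a nowhere vanishing holomorphic $3$-form $\Omega$ which induces $\theta$. A \emph{morphism} of charts is a biholomorphism of germs which is the identity on $U$ and preserves the forms. An integral cycle $Z\geq S$ defines a divisor in every chart. Two morphisms are \emph{congruent modulo $Z$} if they agree on this divisor, viewed as a complex subspace.

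An \emph{atlas of order $Z$} consists of charts on the members of an open cover of $S$, and morphisms $g_{\mu\nu}=g_{\nu\mu}^{-1}$ on the overlaps which satisfy the cocycle condition modulo $Z$. It determines a complex space $S_Z$ with reduction $S$.

\begin{lemma} \label{lem!start}
There exists an atlas of order $S$.
\end{lemma}

\begin{pf}
Charts exist locally, and the cocycle condition modulo $S$ is empty. Since we may refine the cover, it suffices to show that any two charts are isomorphic near a point $p$.

We can identify both $3$-folds with $(\C^3,0)$, compatibly with $S=\{f=0\}$, where $f$ is $x$, $xy$ or $xyz$. The forms become $\Omega$ and $(1+h)\Omega$, with $h\in(f_x,f_y,f_z)$. If $p\in D$ then $h(p)=0$. Otherwise we achieve this by rescaling $x$.

Let $x$ be one of the variables dividing $f$. For any function $k$ we have $kf_x=\partial_x(fw)$, where $w=x^{-1}\int_0^xk\,dx$. Hence $h\Omega=d(f\beta)$ for a holomorphic $2$-form $\beta$. For $0\leq\tau\leq1$ define a vector field $v_\tau$ by $\iota_{v_\tau}(1+\tau h)\Omega=-f\beta$. It vanishes on $S$, and its flow up to time $1$ pulls $(1+h)\Omega$ back to $\Omega$. \QED
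\end{pf}

The proof of the following proposition is given in Subsection~\ref{sub!pfstep}.

\begin{prop} \label{prop!step}
Let $Z\geq S$ be an integral cycle, set $Z'=Z+S_j$, and assume
\begin{equation} \label{eq!vanishing}
   H^0\bigl(S_j,\Omega^1_{S_j}(\log D_j)\otimes\Oh(Z'|_j)\bigr)=0 .
\end{equation}
Then any atlas of order $Z$ becomes an atlas of order $Z'$, after refining the cover and changing the $g_{\mu\nu}$ within their classes modulo $Z$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop!step}} \label{sub!pfstep}

Set $\mathcal T=T_{S_j}(-\log D_j)\otimes\Oh(-Z|_j)$. For a chart $(V,\Omega)$, let $G^Z$ be the sheaf of its automorphisms which are congruent to the identity modulo $Z$.

\begin{lemma} \label{lem!graded}
There is an isomorphism $G^Z/G^{Z'}\cong\mathcal T$, compatible with all morphisms of charts.
\end{lemma}

\begin{pf}
Use local coordinates in which the components of $S$ are coordinate planes, and let $m$ be the monomial defining $Z$. An element of $G^Z$ has the form $g=\mathrm{id}+mv$.

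We claim that $v$ is tangent to every component of $S$. It suffices to check this at a general point of a component. There we may take $m=x^a$ and $\Omega=dx\wedge dy\wedge dz$. The Jacobian determinant of $g$ is congruent to $1+ax^{a-1}v(x)$ modulo $x^a$. It equals $1$, so $x$ divides $v(x)$, as claimed.

It follows that $g^*m\equiv m$ modulo $m^2$. Therefore $g\mapsto g^*-\mathrm{id}$, taken modulo $\Oh(-Z')$, is a homomorphism from $G^Z$ to the sheaf of derivations $T_V(-Z)|_{S_j}$. Its kernel is $G^{Z'}$, and its image lies in $T_{S_j}(-\log D_j)\otimes\Oh_V(-Z)$. Adjunction with respect to $\Omega$ identifies the last sheaf with $\mathcal T$. Morphisms of charts respect this identification.

For surjectivity, lift a local section of $\mathcal T$ to a field $mv$, with $v$ tangent to all components of $S$. Its divergence with respect to $\Omega=u\,dx\wedge dy\wedge dz$ has the form $mh$. Let $x$ be the equation of $S_j$. The integral $\int_0^xumh\,dx$ is divisible by $mx$, and we write it as $umxw$. The field $\xi=m(v-xw\partial_x)$ has divergence zero and lifts the same section. Since $\xi(m)\in(m^2)$, its flow at time $1$ is an element of $G^Z$ with the required image. \QED
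\end{pf}

By the lemma, $G^Z/G^{Z'}$ is central among the automorphisms of a chart modulo $Z'$. The products $g_{\mu\nu}g_{\nu\lambda}g_{\lambda\mu}$ thus form a \v{C}ech $2$-cocycle with values in $\mathcal T$. Since $Z'|_j=Z|_j+K_{S_j}$, Serre duality and (\ref{eq!vanishing}) give $H^2(S_j,\mathcal T)=0$. After refinement, the cocycle is the coboundary of a cochain which lifts to $G^Z$. Correcting the $g_{\mu\nu}$ by this lift proves Proposition~\ref{prop!step}.

\subsection{Vanishing of the obstructions}

A \emph{tower} is a sequence of atlases, each obtained from the preceding one as in Proposition~\ref{prop!step}, whose orders have all coefficients tending to infinity. A tower gives complex spaces $S_Z$ for all integral $Z\geq S$, with compatible closed embeddings.

We use the Bogomolov--Sommese theorem, \cite{EV}~Corollary~6.9: if $L$ is a big line bundle on a smooth projective surface and $\Delta$ is a reduced simple normal crossing divisor, then $H^0(\Omega^1(\log\Delta)\otimes L^{-1})=0$.

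\begin{prop} \label{prop!tower}
a) If $A$ is admissible, every atlas of order $A$ extends to a tower.

b) If (A) or (B) holds, there exists a tower.
\end{prop}

\begin{pf}
For a), follow the basic sequence from $A$ onwards. At every step (\ref{eq!vanishing}) holds by Lemma~\ref{lem!basic} and the Bogomolov--Sommese theorem.

For b) we start from Lemma~\ref{lem!start}. Under (B) we use the cycles $S+W$, with $W$ running through a basic sequence. The class $-(S+W+S_j)|_j$ is the sum of $-(K_{S_j}+D_j)$ and a big class, so the same argument applies.

Assume (A). We replace an admissible cycle $A$ by $A+mJ$ with $m\gg0$, which is again admissible. Then $\alpha_j<2\alpha_i$ whenever $a_j<2a_i$. Also, for $i\neq j$, the class
\begin{equation} \label{eq!bigonSi}
   -\bigl(K_{S_i}+(\alpha_j/\alpha_i)\,C_{ij}\bigr)
\end{equation}
is big. It has positive degree on the general fibre of any ruling of $S_i$, so $\alpha_j<2\alpha_i$ if $C_{ij}$ meets such a fibre. By (A), we conclude that $C_{ij}$ contains no triple point when $\alpha_j\geq2\alpha_i$.

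We use the cycles $Z=\max(S,W)$, with $W$ in the basic sequence and the maximum taken coefficientwise. The step from $W$ to $W+S_j$ changes $Z$ only if $n=w_j+1$ is at least $2$. In that case
\[
   Z'|_j=(W+S_j)|_j+\sum_{w_i=0}C_{ij}.
\]
Let $C$ be a component of one of the curves $C_{ij}$ in this sum. By Lemma~\ref{lem!basic} we have $\alpha_j/\alpha_i\geq n\geq2$. Hence $C$ contains no triple point.

Since $-K_{S_i}$ is big, either $S_i$ has a ruling or $S_i\cong\PP^2$. In the first case $C$ lies in a fibre, so $C\cong\PP^1$ and $(C^2)_{S_i}\leq0$. In the second case the bigness of (\ref{eq!bigonSi}) forces $C$ to be a line and $n=2$. In both cases (\ref{eq!CY}) gives
\[
   Z'|_j\cdot C=n(C^2)_{S_i}+(C^2)_{S_j}=(n-1)(C^2)_{S_i}-2<0 .
\]
The restriction of $\Omega^1_{S_j}(\log D_j)$ to $C$ is an extension of $\Oh_C$ by $\omega_C$. So a section of the bundle in (\ref{eq!vanishing}) vanishes on all these curves $C$. It is therefore a section of $\Omega^1_{S_j}(\log D_j)\otimes\Oh((W+S_j)|_j)$, and it is zero by Lemma~\ref{lem!basic} and the Bogomolov--Sommese theorem. \QED
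\end{pf}

\section{The embedding theorems} \label{sec!embedding}

The main results of this section are the following two theorems.

\begin{theorem} \label{thm!main}
Let $S$ be a pre-shrinkable surface of any rank which satisfies (A) or (B). Then $S$ is shrinkable if and only if $\Omega^3_S\cong\Oh_D$. In that case $S$ embeds in a K\"ahler Calabi--Yau $3$-fold.
\end{theorem}

\begin{theorem} \label{thm!finite}
Let $S$ be any pre-shrinkable surface and $A$ any admissible cycle. Then $S$ is shrinkable if and only if $\Omega^3_S$ has a generator $\theta$ for which there is an atlas of order $A$. In that case $S$ embeds in a K\"ahler Calabi--Yau $3$-fold.
\end{theorem}

The conditions are necessary by Remark~\ref{rem!omega3}, and because a Calabi--Yau $3$-fold containing $S$ is an atlas of every order. By Proposition~\ref{prop!tower}, their sufficiency follows from the next proposition, which will be proved in Subsection~\ref{sub!pfconvergence}.

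\begin{prop} \label{prop!convergence}
If $S$ has a tower, then $S$ embeds in a K\"ahler Calabi--Yau $3$-fold.
\end{prop}

We fix a tower and an admissible cycle $A$. We write $S^{(n)}=S_{nA}$, and we write $I=\Oh(-A)$ on any space where this makes sense. For $n\geq2$ the space $S^{(n)}$ has embedding dimension $3$ everywhere. The sheaf $\Omega^3_{S^{(n+1)}}$ restricts to a line bundle $\omega$ on $S^{(n)}$, and the forms of the charts give a generator $\widehat\Omega$ of $\omega$.

\subsection{Three analytic lemmas}

We use freely Cartan's Theorem B and Siu's theorem \cite{Si} that a Stein subvariety of a complex space has a basis of Stein neighbourhoods.

\begin{lemma} \label{lem!stein}
Let $U\subset S$ be a Stein open set, let $n\geq2$, and set $Y=S^{(n)}|_U$.

a) The space $Y$ is a divisor in a smooth Stein $3$-fold.

b) Let $V,V'$ be two such $3$-folds, with submersions $t,t'$ to $\C$ which agree on $Y$. The identity of $Y$ extends to an isomorphism of germs $V\to V'$ over $\C$. Any two such extensions $h_0,h_1$ belong to a holomorphic family $h_\tau$, $\tau\in\C$, of such extensions.
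\end{lemma}

\begin{pf}
Embed $Y$ as a closed subspace of some $\C^N$. The kernel $F$ of $\Omega^1_{\C^N}|_U\to\Omega^1_Y|_U$ is a vector bundle of rank $N-3$, and the differential maps the ideal $I_Y$ onto $F$. The bundle $F$ is the image of a holomorphic idempotent matrix. By extending the matrix and taking a spectral projection, we extend $F$ to a bundle $F'$ on a Stein neighbourhood. Lift $F'\to F$ to a map $F'\to I_Y$. Its zero locus contains $Y$ and is smooth of dimension $3$ along $U$. Embeddings of a germ in the minimal dimension are all equivalent, so $Y$ is a divisor there. This proves a).

For b), take a closed embedding $\iota\colon V'\to\C^N$. Choose a holomorphic complement to the relative tangent bundle of $t'$ in the trivial bundle with fibre $\C^N$. It gives a tubular neighbourhood of $(\iota,t')(V')$ in $\C^N\times\C$, with a retraction $\rho$ to $V'$ over $\C$. Extend $\iota|_Y$ to a map $\kappa\colon V\to\C^N$. Then $\rho\circ(\kappa,t)$ is the identity on $Y$, hence an isomorphism of germs. For the last claim take $h_\tau=\rho\circ((1-\tau)\iota h_0+\tau\iota h_1,\,t)$. \QED
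\end{pf}

\begin{lemma} \label{lem!metric}
Let $\Sigma$ be a reduced divisor in a complex manifold $Y$, and $L$ a line bundle on $Y$. Suppose that near a compact set $K\subset\Sigma$ the bundle $L|_\Sigma$ has a metric whose local weights are restrictions of smooth strictly plurisubharmonic functions. Then $L$ has a metric of positive curvature on a neighbourhood of $K$ in $Y$.
\end{lemma}

\begin{pf}
Patch the local extensions of the weights by a partition of unity $\rho_\mu$. The resulting curvature is positive on the Zariski tangent spaces of $\Sigma$. Let $f_\mu$ be local equations of $\Sigma$. The Levi form of $\sum\rho_\mu|f_\mu|^2$ along $\Sigma$ is semipositive, and these tangent spaces are its kernels. By compactness, adding a large multiple of this function to the weight makes the curvature positive along $K$. \QED
\end{pf}

In the next lemma, cohomology on a compact set means the direct limit over its neighbourhoods.

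\begin{lemma} \label{lem!vanishing}
Let $p\colon Y\to Q_0$ be a holomorphic map from a complex manifold to an open subset of $\C^d$. Let $I$ be the ideal of an effective divisor whose support $\Sigma$ is proper over $Q_0$, with $I|_\Sigma$ relatively ample. Let $F$ be a vector bundle on $Y$ with
\[
   R^qp_*(F\otimes I^k/I^{k+1})=0\quad\text{for all } q>0,\ k\geq n .
\]
If $K\subset Q_0$ is compact and has a basis of Stein neighbourhoods, then $H^1(\Sigma_K,F\otimes I^n)=0$, where $\Sigma_K=\Sigma\cap p^{-1}(K)$.
\end{lemma}

\begin{pf}
Over a neighbourhood of $K$, a power of $I$ embeds $\Sigma$ in the product of the base with a projective space. By Lemma~\ref{lem!metric}, $I$ has a metric of positive curvature near the closure of a relatively compact open set $N\supset\Sigma_K$. The squared norm $\varphi$ of the canonical section of $I^{-1}$ is then plurisubharmonic.

For a small Stein neighbourhood $Q$ of $K$ and a small $\epsilon>0$, the set
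\[
   Y'=\{y\in N: p(y)\in Q,\ \varphi(y)<\epsilon\}
\]
is relatively compact in $N$ and contains $\Sigma\cap p^{-1}(Q)$. These sets form a basis of neighbourhoods of $\Sigma_K$. If $\psi$ is a smooth plurisubharmonic exhaustion of $Q$, then $\psi\circ p-\log(\epsilon-\varphi)$ is one of $Y'$.

Nakano's theorem, \cite{De}~Chapter~VIII, states that on a manifold with such an exhaustion $H^q(\omega\otimes G)=0$ for $q>0$ and $G$ Nakano positive. Hence $H^1(Y',F\otimes I^k)=0$ for $k\gg0$. By the hypothesis and the Leray spectral sequence, $H^1(Y',F\otimes I^k/I^{k+1})=0$ for $k\geq n$. Descending induction on $k$ gives the result. \QED
\end{pf}

\subsection{The pencil} \label{sub!pencil}

The basic sequence filters $I^k/I^{k+1}$, for $k\geq0$, with quotients $\Oh_{S_j}(-W|_j)$. Their second cohomology is dual to $H^0(\Oh((W+S_j)|_j))$, which is zero by Lemma~\ref{lem!basic}. By the exponential sequence there are compatible line bundles on all $S^{(n)}$ with Chern class $c_1(H)$. We denote them again by $H$. They are ample, so all the spaces $S_Z$ are projective.

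Fujita's theorem, \cite{La}~Theorem~1.4.35, states that for a coherent sheaf $G$ on a projective scheme there is an $m_0$ such that $G\otimes H^m\otimes L$ has no higher cohomology for all $m\geq m_0$ and all nef $L$. We apply it on $S_J$, with $G=\Oh(-2A)|_{S_J}$ and $L=\Oh(-kJ)$ for $k\geq 0$. After replacing $H$ by a power, we may thus assume that $H$ is very ample on $S^{(2)}$, and that its sections extend successively to all $S_{2A+kJ}$, hence to all $S^{(n)}$.

Choose three general sections $\sigma_0,\sigma_1,\sigma_2$ on $S^{(2)}$ and extend them in this way. They have the following properties.
\begin{enumerate}
\item[(i)] The locus $\sigma_1=\sigma_2=0$ meets $S$ transversally in finitely many smooth points, at which $\sigma_0\neq0$.
\item[(ii)] No member of the pencil $\langle\sigma_1,\sigma_2\rangle$ has vanishing $1$-jet on $S^{(2)}$ at a point of $S$. Indeed, this would impose four conditions, and $S$ has dimension $2$.
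\item[(iii)] No member contains an irreducible curve $C\subset S_i$ with $A|_i\cdot C\geq0$. Indeed, there are finitely many such curves because $-A|_i$ is big, and each imposes at least two conditions.
\item[(iv)] All but finitely many members avoid the triple points and are transversal to all $S_i$ and $C_{ij}$.
\end{enumerate}
Set $t=\sigma_1/\sigma_2$, rescaled so that no exceptional member in (iv) has $|t|=1$.

Blow up the locus $\sigma_1=\sigma_2=0$. We get spaces $\wS\subset\wS^{(n)}$, an exceptional divisor $E$, and a map $\pi$ to $\PP^1$ extending $t$. The fibres of $\pi$ are curves, and by (iii) the bundle $I$ is $\pi$-ample. By (ii) the relative tangent bundle $T_\pi$ of the $3$-dimensional thickening is a rank $2$ bundle on $\wS^{(1)}$. By Serre vanishing we can fix $n\geq2$ such that
\begin{equation} \label{eq!serre}
   R^1\pi_*(F\otimes I^k/I^{k+1})=0\quad\text{for } k\geq n,
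\end{equation}
for each of the three bundles
\[
   F=T_\pi(-\log E),\qquad F=\omega(-E),\qquad F=\Oh(-\wS-2E).
\]
The sheaves in (\ref{eq!serre}) depend only on $\wS^{(2)}$, $\pi$ and $E$.

\subsection{Proof of Proposition~\ref{prop!convergence}} \label{sub!pfconvergence}

We construct a $3$-fold over each hemisphere of $\PP^1$ and glue the two along
\[
   \Gamma=\wS\cap\{|t|=1\}.
\]
Only two pieces are glued at any time, so no cocycle condition has to be solved.

\medskip
{\it Step 1.} For $a=0,1,2$ the set $U_a=S\setminus\{\sigma_a=0\}$ is affine. By Lemma~\ref{lem!stein}~a) we choose a Stein $3$-fold $V_a$ containing $S^{(n+1)}|_{U_a}$. Extend $\sigma_1/\sigma_0$ and $\sigma_2/\sigma_0$ to $V_0$, extend $1/t$ to $V_1$, and extend $t$ to $V_2$. Let $\widetilde V_0$ be the blowup of $V_0$ along the smooth curve where the first two functions vanish, and let $E$ be its exceptional divisor. By (i) and (ii), each of $\widetilde V_0,V_1,V_2$ has a submersion $\pi$ to $\PP^1$.

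On each overlap $U_a\cap U_b$, Lemma~\ref{lem!stein}~b) gives an isomorphism over $\PP^1$ which is the identity on $S^{(n+1)}$. Gluing $\widetilde V_0$ to $V_2$ gives a $3$-fold $X_+$ along $\wS\cap\{t\neq\infty\}$. Gluing $\widetilde V_0$ to $V_1$ gives a $3$-fold $X_-$ along $\wS\cap\{t\neq0\}$.

\medskip
{\it Step 2.} We identify $X_+$ with $X_-$ near $\Gamma$. Over $\C^*$ we have identified $V_1$ with $V_2$. So both $3$-folds are obtained there by gluing $\widetilde V_0$ to $V_2$, through two maps $h_0$ and $h_1$. Gluing through the family $h_\tau$ of Lemma~\ref{lem!stein}~b) gives a $4$-fold $Y$ with a submersion $(t,\tau)$ to $\C^*\times\C$. It contains the constant family with fibre $\wS^{(n+1)}|_{\C^*}$.

Each of the two pieces of $Y$ is a product, and carries the field $\partial_\tau$. On the overlap these fields differ by a section of $T_\pi(-\log E)\otimes I^{n+1}$, since $h_\tau$ is constant modulo $I^{n+1}$. We apply Lemma~\ref{lem!vanishing} with $K=\{|t|=1\}\times[0,1]$, using (\ref{eq!serre}). It shows that the difference is a coboundary near $\Gamma\times[0,1]$.

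We obtain there a holomorphic vector field $\xi$ with $\xi(\tau)=1$ and $\xi(t)=0$, which is tangent to $E$ and congruent to $\partial_\tau$ modulo $I^{n+1}$. Its flow at time $1$ is defined near $\Gamma\times\{0\}$. It is an isomorphism from $X_+$ to $X_-$ near $\Gamma$ which preserves $\pi$ and $E$ and is the identity on $\wS^{(n+1)}$.

\medskip
{\it Step 3.} We now treat the volume forms. The pullback of $\widehat\Omega$ generates $\omega(-E)$ on $\wS^{(n)}$. By Lemma~\ref{lem!vanishing} it lifts to a generator $\Omega_+$ of $\omega_{X_+}(-E)$ near $\wS\cap\{|t|\leq1\}$, and to a generator $\Omega_-$ of $\omega_{X_-}(-E)$ near $\wS\cap\{|t|\geq1\}$.

By (iv), the divisor $\wS+E$ has relative normal crossings near $\Gamma$. For $p=0,1,2$ we set
\[
  \mathcal C^p=\Omega^p_\pi\bigl(\log(\wS+E)\bigr)\otimes\Oh(-\wS-2E)\otimes I^n .
\]
Under the identification of Step 2, $\Omega_--\Omega_+$ is a section of $\omega(-E)\otimes I^n=dt\wedge\mathcal C^2$.

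The relative de Rham complex $0\to\mathcal C^0\to\mathcal C^1\to\mathcal C^2\to0$ is exact at every point of $\Gamma$. Indeed, take adapted coordinates $(t,x,y)$ with $x=0$ a component of $\wS$. In the logarithmic basis all coefficients are divisible by $x$. So the Lie derivative along $x\partial_x$ is bijective on stalks, and by Cartan's formula it is homotopic to zero.

By Lemma~\ref{lem!vanishing} we have $H^1(\Gamma,\mathcal C^0)=0$. Hence $\Omega_--\Omega_+=dt\wedge d\beta$ for a section $\beta$ of $\mathcal C^1$ near $\Gamma$. For $0\leq\tau\leq1$ the form $\Omega_\tau=\Omega_++\tau\,dt\wedge d\beta$ generates $\omega(-E)$. The equation
\[
   \iota_{v_\tau}\Omega_\tau=dt\wedge\beta
\]
therefore defines a section $v_\tau$ of $T_\pi(-\log(\wS+E))\otimes I^n$. The Lie derivative of $\Omega_\tau$ along $v_\tau$ is $-dt\wedge d\beta$, so the flow up to time $1$ pulls $\Omega_-$ back to $\Omega_+$. This flow fixes $\wS$ pointwise and preserves $\pi$ and $E$.

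\medskip
{\it Step 4.} Glue $X_+$ over $|t|\leq1$ to $X_-$ over $|t|\geq1$ by the composite of the isomorphisms of Steps 2 and 3. We get a $3$-fold $\widetilde X\supset\wS$, a map $\pi\colon\widetilde X\to\PP^1$, and a holomorphic $3$-form whose divisor is $E$.

Each exceptional curve $e$ of $\wS\to S$ is a component of the transversal intersection $\wS\cap E$, and $\wS\cdot e=0$, $E\cdot e=-1$. Thus $e$ has trivial normal bundle in $E$. After shrinking, each component of $E$ is the product of $\PP^1$ and a disc. By the theorem of Nakano and Fujiki \cite{NF}, a divisor which is a projective space bundle, with normal bundle of degree $-1$ on the fibres, is the exceptional divisor of a blowup with smooth centre. So $\widetilde X$ is the blowup of a smooth $3$-fold $X$ along finitely many discs.

The $3$-form descends to a nowhere vanishing form on $X$. The divisor $\wS$ is the pullback of its image, and $\wS\cap E$ is reduced. Hence the image is smooth and transversal to the discs where it meets them. It is obtained from $\wS$ by contracting the curves $e$, so it is $S$.

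Finally, $\pi^*\Oh(1)\otimes\Oh(E)$ has degree zero on the contracted curves. It descends to a line bundle on $X$ which restricts to $H$ on $S$. By Lemma~\ref{lem!metric} this bundle has positive curvature near $S$. So $X$ is K\"ahler after shrinking, which completes the proof of Proposition~\ref{prop!convergence} and of Theorems~\ref{thm!main} and~\ref{thm!finite}.

\section{Applications to the embeddability question} \label{sec!applications}

\subsection{Positive answers}

\begin{cor} \label{cor!rational}
A pre-shrinkable surface without triple points is shrinkable if and only if
\[
   N_{C/S_i}\otimes N_{C/S_j}\cong\omega_C
\]
for every component $C$ of every $C_{ij}$. In particular, it is shrinkable if all double curves are rational.
\end{cor}

\begin{pf}
Hypothesis (A) holds, and $D$ is the disjoint union of the curves $C$. Apply Theorem~\ref{thm!main} and Remark~\ref{rem!omega3}. \QED
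\end{pf}

Two projective surfaces glued along a smooth rational curve always form a projective surface. So Corollary~\ref{cor!rational} applies to every such union which satisfies the numerical conditions of \cite{JKKV}.

\begin{cor}
Assume that (A) or (B) holds, that $\Omega^3_S\cong\Oh_D$, and that $-J|_i$ is ample for all $i$. Then $S$ is the exceptional set of a crepant resolution of an isolated Gorenstein canonical $3$-fold singularity.
\end{cor}

\begin{pf}
Embed $S$ in a Calabi--Yau $3$-fold $X$ by Theorem~\ref{thm!main}. The divisor $J$ has ample conormal bundle, so by Grauert's criterion \cite{Gr} its support contracts to a normal point. Since $\omega_X$ is trivial, the point has trivial canonical class and the contraction is crepant. \QED
\end{pf}

\subsection{A surface which does not embed}

Let $S_0=\PP^2$, and let $\Delta\subset S_0$ be a triangle of lines. For $i=1,2,3$ let $S_i$ be the blowup of the Hirzebruch surface $\mathbb F_3$ at two points which lie on distinct fibres and off the negative section $c_i$. Denote by $l_i,l_i'$ the strict transforms of these fibres, and by $f_i$ the class of a fibre.

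Glue $l_i'$ to $l_{i+1}$, with indices modulo $3$, so that $l_i'\cap c_i$ is matched with $l_{i+1}\cap c_{i+1}$. In the resulting surface $S'$, the curve $\Delta'=c_1\cup c_2\cup c_3$ is a Cartier divisor and a cycle of three rational curves. Fix an isomorphism $\phi\colon\Delta\to\Delta'$. For $\lambda\in\C^*$ let $\mu_\lambda$ be the automorphism of $\Delta$ which acts by $\lambda$ on one side, fixing its two vertices, and is the identity on the other sides. Let $S(\lambda)$ be the simple normal crossing surface obtained by gluing $S_0$ to $S'$ through $\phi_\lambda=\phi\circ\mu_\lambda$.

\begin{theorem} \label{thm!example}
The surface $S(\lambda)$ is pre-shrinkable for every $\lambda\in\C^*$. It is shrinkable for exactly three values of $\lambda$.
\end{theorem}

\begin{pf}
Choose on $S_1,S_2,S_3$ the same ample class, with equal degrees on $l_i$ and $l_i'$, and let $k$ be its degree on $c_i$. These classes glue to a line bundle on $S'$. Rescaling the gluing along $l_1$ changes its restriction to $\Delta'$ by an arbitrary element of $\Pic^0(\Delta')=\C^*$. So we can make it agree with $\Oh_\Delta(k)$ under $\phi_\lambda$. This gives an ample line bundle on $S(\lambda)$.

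The two self-intersections in (\ref{eq!CY}) are $1$ and $-3$ for $c_i$, and $-1$ and $-1$ for $l_i$. For $J=2S_0+S_1+S_2+S_3$ we have $\Oh(-J|_0)=\Oh_{\PP^2}(3)$, and
\[
   -J|_i=-K_{S_i}-2c_i-l_i-l_i'=3f_i \qquad (i=1,2,3).
\]
Hence $S(\lambda)$ is pre-shrinkable. Hypothesis (B) holds, since $-(K_{S_0}+D_0)=0$ and $-(K_{S_i}+D_i)=c_i+3f_i$.

The curve $D$ is $\Delta$ with three rational tails attached at the vertices. So $\Omega^3_{S(\lambda)}$ is trivial if and only if its restriction to $\Delta$ is trivial. The kernel of $\Omega^1_{S(\lambda)}|_\Delta\to\Omega^1_{S_0}|_\Delta$ is the conormal bundle of $\Delta'$ in $S'$. Therefore
\[
   \Omega^3_{S(\lambda)}|_\Delta\cong\Oh_\Delta(-3)\otimes\mu_\lambda^*\,\phi^*\bigl(\Oh_{S'}(-\Delta')|_{\Delta'}\bigr).
\]
The last factor has degree $3$ on each side. On line bundles of degree $d$ on the chosen side, $\mu_\lambda^*$ is the translation by $\lambda^{d}$, for a suitable identification $\Pic^0(\Delta)=\C^*$. Hence the bundle above is trivial for exactly one value of $\lambda^3$. The result follows from Theorem~\ref{thm!main}. \QED
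\end{pf}

\begin{rem}
If the double curve may have positive genus, the answer is negative already in rank $2$. Let $C\subset\PP^2$ be a smooth cubic and $L$ a line bundle of degree $9$ on $C$. Glue $\PP^2$ to $\PP(\Oh_C\oplus L)$ along the section with normal bundle $L^{-1}$. The result is pre-shrinkable with $J=S$. By Corollary~\ref{cor!rational} it is shrinkable if and only if $L\cong\Oh_C(3)$.
\end{rem}

\end{document}
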